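\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ring}{\mathsf{R}}
\newcommand{\Hecke}{\mathcal{H}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tits}{\mathcal{T}^{>}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\res}{res}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[The Kac--Moody bar operation as an adjoint]{The bar operation on a Kac--Moody\\ affine Hecke algebra as an adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

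\begin{document}

\begin{abstract}
Davis, Losev and Morton-Ferguson used Hodge modules on the Kashiwara flag variety to define a bar operation on a completion of the affine Hecke algebra of a Kac--Moody group, and proved that it is a ring automorphism. We give a short elementary proof. The operation comes from the adjoint of right multiplication with respect to an explicit pairing. This gives a closed formula for it and reduces multiplicativity to the Leibniz rule for a divided difference operator. Convergence and bijectivity are read off from one partial order on weights. We also give a short construction of their level-zero bar operation that works in all types.
\end{abstract}

\maketitle

\section{Introduction}

The Hecke algebra $\Hecke_W$ of a Coxeter group $W$ carries the Kazhdan--Lusztig involution \cite{KL}, the ring automorphism with
\[
\overline{v}=v^{-1},\qquad \overline{T_w}=T_{w^{-1}}^{-1}.
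\]
If $W$ is a finite Weyl group, the involution extends to the affine Hecke algebra $\Hecke$, where it sends the Bernstein generator $X_\lambda$ to $T_{w_0}X_{w_0\lambda}T_{w_0}^{-1}$. The algebra $\Hecke$ exists for every Kac--Moody root datum \cite{GG}, but the longest element $w_0$ does not.

Davis, Losev and Morton-Ferguson \cite{DLM} found a substitute. They build an $\Hecke$-bimodule from equivariant $K$-theory, in which the class of a Hodge module plays the role of $T_{w_0}^{-1}$, and they define $\overline b$ by moving $b$ across this class. The result is an infinite sum. Their main theorem, \cite[Theorem 6.2]{DLM}, says that $b\mapsto\overline b$ extends to a continuous ring automorphism of the \emph{large completion} $\hH^>$ of the strictly Tits part of $\Hecke$. We reprove it as Theorem \ref{thm:main}.

Our starting point is a formula. Write $h\in\Hecke$ as $\sum_wF_wT_w^{-1}$ with the $F_w$ in the group algebra of the weight lattice, and let $\eps(h)$ be $F_1$ with $v$ replaced by $v^{-1}$. Then
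\begin{equation}\label{eq:formula}
\overline b=\sum_{w\in W}T_w\,\eps(T_w^{-1}b).
\end{equation}
In other words, $\overline b$ is the image of $1$ under the adjoint of right multiplication by $b$. A three-term identity shows that these adjoints commute with right multiplication, which is why the bar operation respects products. It also gives an algebraic construction of the bimodule, as asked for in \cite[Remark 3.10]{DLM}.

It remains to control the infinite sums. We order the weights by declaring $\kappa\preceq\nu$ if $X_\kappa$ can be reached from $X_\nu$ by divided differences along positive roots. Only finitely many weights of each degree lie below a given one, and the Bernstein relation is triangular for this order. These two facts give the product on $\hH^>$, the convergence of \eqref{eq:formula}, and bijectivity.

The proof in \cite{DLM} passes through a second, smaller completion, a completed bimodule, a convexity lemma for the bimodule, an expansion of $T_{w^{-1}}^{-1}X_\mu T_{u^{-1}}$ over subwords, and an inductive construction of an auxiliary map $\omega$. None of these is needed here, and neither is symmetrizability. We take from \cite{DLM} only definitions and the basic properties of the geometric bimodule, and these serve only to check that \eqref{eq:formula} is the same map.

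Several ingredients have precedents. Kostant and Kumar \cite{KK} described the equivariant $K$-theory of a Kac--Moody flag variety as the dual of a Hecke-type algebra. For finite $W$, the coefficients in \eqref{eq:formula} are among those computed by Ram \cite{Ram}, which Mihalcea, Naruse and Su \cite{MNS} interpreted as Chevalley coefficients for motivic Chern classes. Our order is the Kac--Moody form of the order on weights used for nonsymmetric Macdonald polynomials \cite{Ch}, and is a relative of the double affine Bruhat order \cite{BKP,MO}. The elements $T_{yz}T_z^{-1}$ in \S\ref{sec:products} form a twisted basis of the kind studied by Dyer \cite{Dy}. Two ideas come from \cite{DLM} itself: the alternative ``degree drops or height rises'' in Lemma \ref{lem:finite} is from the proof of their Proposition 4.9, and they too prove bijectivity on the pieces of a filtration. Other completions of $\Hecke$ appear in \cite{AH,HM}, and another approach to a bar operation in \cite{Mu,HP}. We do not compare the two approaches, and we do not decide whether the bar operation on $\hH^>$ is an involution.

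The paper \cite{DLM} also defines a bar operation on a localization of Cherednik's algebra, outside types $E_8$, $F_4$, $G_2$, and shows that it is an involution at $q=1$. We recover this separate result in all types, using the intertwiners of Lusztig and Cherednik \cite{Lu,Ch}. Related invariance properties under the Kazhdan--Lusztig involution appear in \cite{Ion,Knop}.

We fix notation in \S\ref{sec:setup} and construct the bimodule in \S\ref{sec:bimodule}. The order on weights is studied in \S\ref{sec:products} and applied to the large completion in \S\ref{sec:completion}. The main theorem is proved in \S\ref{sec:bar}. Level zero is treated in \S\ref{sec:level0}, on which nothing else depends.

\section{Setup and Background}\label{sec:setup}

Fix a Kac--Moody root datum with weight lattice $P$, Weyl group $W$, and finitely many linearly independent simple roots and coroots. Let $Q$ be the root lattice and $Q_+$ its positive cone. All roots below are real, and $s$ always denotes a simple reflection, with simple root $\alpha$.

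Put $\Ring=\Z[v^{\pm1}]$ and $\hbar=v-v^{-1}$. The Hecke algebra $\Hecke_W$ is normalized by $T_s^{-1}=T_s-\hbar$. The coefficient of $T_1$ is a trace $\tr:\Hecke_W\to\Ring$, and $\tr(T_{x^{-1}}T_y)=\delta_{x,y}$. The group algebra $\Ring P$ has basis $X_\nu$. Let $f\mapsto f^\circ$ be its ring involution that inverts $v$ and fixes every $X_\nu$.

For a root $\beta$ define an operator on $\Ring P$ by
\[
D_\beta f=\frac{f-s_\beta(f)}{1-X_{-\beta}}.
\]
We have $wD_\beta=D_{w\beta}w$ and $s_\beta D_\beta=-D_{-\beta}$, as well as the Leibniz rule $D_\beta(fg)=fD_\beta g+(D_\beta f)s_\beta(g)$. With $k=\langle\nu,\beta^\vee\rangle$,
\begin{equation}\label{eq:string}
D_\beta X_\nu=\begin{cases}
X_\nu+X_{\nu-\beta}+\dots+X_{s_\beta\nu+\beta}&k>0,\\
0&k=0,\\
-(X_{\nu+\beta}+\dots+X_{s_\beta\nu})&k<0.
\end{cases}
\end{equation}

\begin{defi}
The \emph{affine Hecke algebra} $\Hecke$ is generated by $\Hecke_W$ and $\Ring P$, subject to
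\begin{equation}\label{eq:bernstein}
fT_s=T_s\,s(f)+\hbar D_{-\alpha}f\qquad(f\in\Ring P).
\end{equation}
\end{defi}

This is the algebra $\Hecke^a_W$ of \cite{DLM}. Multiplication identifies it with $\Ring P\otimes_\Ring\Hecke_W$ and with $\Hecke_W\otimes_\Ring\Ring P$; see \cite[Theorem 6.2]{BPGR}. Since $D_\alpha+D_{-\alpha}=1-s$, relation \eqref{eq:bernstein} can be rewritten as
\begin{equation}\label{eq:left}
T_sf=s(f)T_s-\hbar\,s(D_\alpha f),\qquad T_s^{-1}f=s(f)T_s^{-1}-\hbar D_\alpha f.
\end{equation}
Let $\Conv(W\nu)$ be the set of points of $\nu+Q$ in the convex hull of $W\nu$. The span of the corresponding monomials is stable under $W$ and all $D_\beta$, so
\begin{equation}\label{eq:conv}
X_\nu\Hecke_W\subset\sum_{\kappa\in\Conv(W\nu)}\Hecke_WX_\kappa.
\end{equation}

A weight $\nu\in P$ is \emph{strictly Tits} if $\langle\nu,\beta^\vee\rangle\leqslant0$ for only finitely many positive roots $\beta$. The set $\Tits$ of such weights is closed under addition, and contains $\Conv(W\nu)$ whenever it contains $\nu$. So the $T_wX_\nu$ with $\nu\in\Tits$ span a non-unital subalgebra $\Hecke^>$. By \cite[Proposition 3.12]{Kac}, each $\nu\in\Tits$ has a unique dominant conjugate $\nu_+$, its stabilizer is finite, and $\Conv(W\nu)\subset\nu_+-Q_+$.

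Fix a linear function $\hgt:P\to\mathbb Q$ equal to $1$ on the simple roots. The \emph{degree} of $\nu\in\Tits$ is
\[
\deg\nu=\hgt(\nu_+)=\max_{x\in W}\hgt(x\nu).
\]
It is $W$-invariant and subadditive, and $\deg\kappa\leqslant\deg\nu$ for $\kappa\in\Conv(W\nu)$. The facts just recalled give the following, for $\nu\in\Tits$ and $d\in\mathbb Q$.
\begin{itemize}
\item[(F)] Only finitely many $\kappa\in\Conv(W\nu)$ have $\hgt\kappa\geqslant d$, and only finitely many $x\in W$ have $\hgt(x\nu)\geqslant d$.
\end{itemize}
The \emph{weights} of a possibly infinite sum $\sum a_{w,\nu}T_wX_\nu$ are the $\nu$ that occur in it. We say that the sum has degree $<d$ if all its weights do.

\section{Algebraic construction of the bimodule $\B$}\label{sec:bimodule}

\subsection{The two actions}

Let $\B=\prod_{w\in W}T_w\,\Ring P$, with the product of the discrete topologies. It contains $\Hecke$ as a dense subset. Right multiplication by $\Hecke$ extends continuously to $\B$, because $T_w\Ring P\,T_s\subset T_w\Ring P+T_{ws}\Ring P$.

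Define a pairing $\Hecke\times\B\to\Ring P$ by
\[
\Big\langle\sum_wF_wT_w^{-1},\ \sum_wT_wG_w\Big\rangle=\sum_wF_w^\circ G_w\qquad(F_w,G_w\in\Ring P).
\]
Thus $\eps(h)=\langle h,1\rangle$, and
\begin{equation}\label{eq:trace}
\langle fa,a'g\rangle=f^\circ g\,\tr(\overline a\,a')\qquad(f,g\in\Ring P,\ a,a'\in\Hecke_W).
\end{equation}
The pairing identifies $\B$ with the space of additive maps $\varphi:\Hecke\to\Ring P$ such that $\varphi(fh)=f^\circ\varphi(h)$, with the topology of pointwise convergence. Hence
\[
\langle h,b\star\xi\rangle=\langle hb,\xi\rangle\qquad(h,b\in\Hecke,\ \xi\in\B)
\]
defines a left action $\star$ of the ring $\Hecke$ on $\B$ by continuous operators.

\begin{Prop}\label{prop:bimodule}
The action $\star$ commutes with right multiplication by $\Hecke$.
\end{Prop}

\begin{proof}
It commutes with $g\in\Ring P$ because $\langle h,\xi g\rangle=\langle h,\xi\rangle g$. For $T_s$ we claim that
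\begin{equation}\label{eq:key}
\langle h,\xi T_s\rangle=s\langle T_s^{-1}h,\xi\rangle+\hbar D_{-\alpha}\langle h,\xi\rangle.
\end{equation}
By additivity and continuity we may take $h=fa$ and $\xi=a'g$ as in \eqref{eq:trace}. Put $t=\tr(\overline aa')$ and $t'=\tr(\overline aa'T_s)=\tr(T_s\overline aa')$. By \eqref{eq:bernstein} and \eqref{eq:left},
\begin{align*}
\langle h,\xi T_s\rangle&=t'f^\circ s(g)+\hbar t\,f^\circ D_{-\alpha}g,\\
\langle T_s^{-1}h,\xi\rangle&=t's(f^\circ)g+\hbar t\,(D_\alpha f^\circ)g.
\end{align*}
Apply $s$ to the second line and subtract it from the first. By the Leibniz rule the difference is $\hbar tD_{-\alpha}(f^\circ g)$, which proves \eqref{eq:key}.

Now \eqref{eq:key} shows that $\langle hb,\xi T_s\rangle$ and $\langle h,(b\star\xi)T_s\rangle$ both equal
\[
s\langle T_s^{-1}hb,\xi\rangle+\hbar D_{-\alpha}\langle hb,\xi\rangle.
\]
Hence $b\star(\xi T_s)=(b\star\xi)T_s$.
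\end{proof}

\begin{defi}\label{def:bar}
For $b\in\Hecke$ set $\overline b=b\star1\in\B$.
\end{defi}

The coefficient of $T_w$ in $\overline b$ is $\langle T_w^{-1}b,1\rangle$, so this is formula \eqref{eq:formula}. By \eqref{eq:trace} it agrees with the Kazhdan--Lusztig involution on $\Hecke_W$. In rank one it gives $\overline{X_\lambda}=X_\lambda+\hbar T_sD_\alpha X_\lambda=T_sX_{s\lambda}T_s^{-1}$, as it should.

\begin{Lem}\label{lem:leading}
If $b=X_{y\nu}\overline{T_y}$ with $y\in W$ and $\nu\in P$, then
\[
\overline b\in T_yX_\nu+\prod_{\ell(w)>\ell(y)}T_w\,\Ring P.
\]
\end{Lem}

\begin{proof}
By \eqref{eq:left}, $T_w^{-1}X_{y\nu}\in X_{w^{-1}y\nu}T_w^{-1}+\sum_{\ell(x)<\ell(w)}\Ring P\,T_x^{-1}$. By \eqref{eq:trace}, $\eps(T_x^{-1}\overline{T_y})=\delta_{x,y}$. So $\eps(T_w^{-1}b)=\delta_{w,y}X_\nu$ whenever $\ell(w)\leqslant\ell(y)$.
\end{proof}

\subsection{Comparison with the geometric definition}\label{ss:comparison}

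We check that Definition \ref{def:bar} gives the operation of \cite{DLM}. Let $f\mapsto f^*$ be the $\Ring$-linear involution $X_\nu\mapsto X_{-\nu}$. Let $\Upsilon$ be the ring involution of $\Hecke$ with $\Upsilon(fa)=(f^\circ)^*\,\overline a$ for $f\in\Ring P$ and $a\in\Hecke_W$.

The geometric bimodule of \cite[\S3.3]{DLM} has elements $\bone^w_!=T_w\bone^1_!=\bone^1_!T_w$ that form a topological $\Ring P$-basis on either side. Restriction to the open stratum is the map $\res$ that takes the left coefficient of $\bone^1_!$, and it satisfies $\res(mg)=g^*\res(m)$ for $g\in\Ring P$. Put $\sigma(\sum_wT_wG_w)=\sum_w\bone^w_!G_w$. The bar operation of \cite{DLM} is characterized by their equation (6.2):
\begin{equation}\label{eq:geometric}
\Upsilon(b)\bone^1_!=\sigma(\overline b).
\end{equation}

For $h=fa$ and $\xi=a'g$ the properties above give
\begin{equation}\label{eq:res}
\res\big(\Upsilon(h)\sigma(\xi)\big)=(f^\circ)^*g^*\tr(\overline aa')=\langle h,\xi\rangle^*.
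\end{equation}
By additivity and continuity the outer terms agree for all $h$ and $\xi$. Replacing $h$ by $hb$, we find $\Upsilon(b)\sigma(\xi)=\sigma(b\star\xi)$. So $\sigma$ identifies $\B$ with the geometric bimodule, the left action being twisted by $\Upsilon$. The case $\xi=1$ is \eqref{eq:geometric}.

\section{The combinatorics of products in $\Hecke$}\label{sec:products}

\subsection{An order on weights}

\begin{defi}
For distinct $\nu,\kappa\in\Tits$ write $\nu\to\kappa$ if $X_\kappa$ occurs in $D_\beta X_\nu$ for some positive root $\beta$. Write $\kappa\preceq\nu$ if there is a chain of arrows, possibly empty, from $\nu$ to $\kappa$.
\end{defi}

By \eqref{eq:string}, $\kappa\preceq\nu$ implies $\kappa\in\Conv(W\nu)$.

\begin{Lem}\label{lem:finite}
The relation $\preceq$ is a partial order. For each $\nu\in\Tits$ and $d\in\mathbb Q$, only finitely many $\kappa\preceq\nu$ have $\deg\kappa\geqslant d$.
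\end{Lem}

\begin{proof}
By \eqref{eq:string} there are two kinds of arrows $\nu\to\kappa$.

In the first kind, $\kappa=s_\beta\nu$ with $\langle\nu,\beta^\vee\rangle<0$. There are finitely many of these out of $\nu$. They preserve the degree and raise the height.

In the second kind, $\kappa\in\nu+\Z\beta$ lies strictly between $\nu$ and $s_\beta\nu$. Choose $x$ with $x\kappa=\kappa_+$, and let $\gamma$ be the positive one of the roots $\pm x\beta$. Then
\[
\{x\nu,\ xs_\beta\nu\}=\{\mu,\ s_\gamma\mu\},\qquad\text{where }\mu=\kappa_++j\gamma\text{ and }j\geqslant1.
\]
Hence $\deg\nu\geqslant\hgt\mu>\hgt\kappa_+=\deg\kappa$, so the degree drops. If $\deg\kappa\geqslant d$, then (F) leaves finitely many choices for $\kappa_+$ and $\mu$, and these determine $\gamma$. There are then finitely many choices for $x\nu$, hence for $x$, hence for $\kappa=x^{-1}\kappa_+$.

So there are no cycles, and each weight has finitely many arrows to weights of degree $\geqslant d$. There is no infinite chain in degrees $\geqslant d$, since degree and height change by integers and the height never exceeds the degree. K\"onig's lemma finishes the proof.
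\end{proof}

\subsection{Triangularity of the Bernstein relation}

For $\nu\in\Tits$, let $A_{\preceq\nu}$ and $A_{\prec\nu}$ be the $\Ring$-spans of the $X_\kappa$ with $\kappa\preceq\nu$ and $\kappa\prec\nu$. Both are stable under $D_\beta$ for $\beta>0$. Let $z=z_\nu$ be the longest element of $W$ with $z\nu_+=\nu$.

\begin{Lem}\label{lem:triangular}
For $\nu\in\Tits$ and $y\in W$ we have:
\begin{enumerate}
\item $T_yA_{\preceq\nu}\subset y(A_{\preceq\nu})\,\Hecke_W$;
\item $X_{y\nu}\overline{T_y}\in T_{yz}T_z^{-1}X_\nu+\sum_{\ell(x)<\ell(y)}T_xA_{\prec\nu}$;
\item $\Hecke_WA_{\preceq\nu}=\sum_{x\in W}x(A_{\preceq\nu})\,\overline{T_x}$.
\end{enumerate}
\end{Lem}

\begin{proof}
We prove (1) and (2) for all $\nu$ at once, by induction on $\ell(y)$. Both are trivial for $y=1$. Let $\ell(sy)>\ell(y)$, so that $\beta=y^{-1}\alpha$ is positive. By \eqref{eq:left},
\begin{align}
T_s\,y(f)&=sy(f)\,T_s-\hbar\,sy(D_\beta f),\label{eq:step1}\\
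X_{sy\nu}\overline{T_{sy}}&=T_s^{-1}X_{y\nu}\overline{T_y}+\hbar\,y(D_\beta X_\nu)\overline{T_y}.\label{eq:step2}
\end{align}
Equation \eqref{eq:step1} is the induction step for (1).

For (2), put $k=\langle\nu,\beta^\vee\rangle$. Modulo $A_{\prec\nu}$, the element $D_\beta X_\nu$ is $X_\nu$ if $k>0$ and $0$ otherwise. By induction, $y(A_{\prec\nu})\overline{T_y}$ lies in $\sum_{\ell(x)\leqslant\ell(y)}T_xA_{\prec\nu}$. Modulo this last module, \eqref{eq:step2} therefore reads
\[
X_{sy\nu}\overline{T_{sy}}\equiv T_s^{\pm1}X_{y\nu}\overline{T_y}\equiv T_s^{\pm1}T_{yz}T_z^{-1}X_\nu,
\]
with the plus sign exactly when $k>0$. We claim that $k>0$ if and only if $z^{-1}\beta>0$. For $k\neq0$ this holds because $z^{-1}\nu$ is dominant. For $k=0$ we have $s_\beta z\nu_+=\nu$, so $\ell(s_\beta z)<\ell(z)$ and $z^{-1}\beta<0$. Since $z^{-1}\beta=(yz)^{-1}\alpha$, the claim gives $T_s^{\pm1}T_{yz}=T_{syz}$ in both cases. This proves (2).

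The same induction shows that $T_{yz}T_z^{-1}$ is a product of factors $T_s^{\pm1}$ along a reduced word for $y$. So it equals $T_y$ plus shorter terms, and (2) gives
\[
y(f)\overline{T_y}\in T_yf+\sum_{\ell(x)<\ell(y)}T_xA_{\preceq\nu}\qquad(f\in A_{\preceq\nu}).
\]
Now (3) follows by induction on length.
\end{proof}

\begin{Cor}\label{cor:decay}
Let $\mu,\nu\in\Tits$ and $d\in\mathbb Q$.
\begin{enumerate}
\item The element $\eps(T_wX_\nu)$ lies in $A_{\preceq\nu}$ for all $w\in W$, and has degree $<d$ for all but finitely many $w$.
\item The element $X_\mu T_wX_\nu$ has degree $<d$ for all but finitely many $w\in W$.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) Let $\kappa$ be a weight of $\eps(T_wX_\nu)$. Then $\kappa\preceq\nu$ by Lemma \ref{lem:triangular}(3), and $w^{-1}\kappa\preceq\nu$ by Lemma \ref{lem:triangular}(1). If $\deg\kappa\geqslant d$, then both weights lie in the finite set of Lemma \ref{lem:finite}. As stabilizers are finite, this leaves finitely many $w$.

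(2) By Lemma \ref{lem:triangular}(1), $X_\mu T_wX_\nu\in\sum_{\kappa\preceq\nu}X_{\mu+w\kappa}\Hecke_W$. In view of \eqref{eq:conv}, it suffices to show that only finitely many pairs $(\kappa,w)$ with $\kappa\preceq\nu$ have $\deg(\mu+w\kappa)\geqslant d$. For such a pair there is $x\in W$ with $\hgt(x\mu)+\hgt(xw\kappa)\geqslant d$. Then
\[
\hgt(x\mu)\geqslant d-\deg\nu,\qquad\deg\kappa\geqslant\hgt(xw\kappa)\geqslant d-\deg\mu.
\]
Lemma \ref{lem:finite} leaves finitely many $\kappa$, and (F) leaves finitely many $x$ and $xw$.
\end{proof}

\section{The large completion}\label{sec:completion}

Call $\Lambda\subset\Tits$ \emph{bounded} if it is a finite union of sets $\Conv(W\mu)$ with $\mu\in\Tits$. The degrees of its elements form a discrete set that is bounded above. Let $\Hecke_\Lambda=\bigoplus_{\nu\in\Lambda}\Hecke_WX_\nu$, and give $\hH_W=\prod_w\Ring T_w$ the product topology.

\begin{defi}[{\cite[Definition 5.8 and Remark 5.9]{DLM}}]
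For bounded $\Lambda$, set
\[
\hH_\Lambda=\prod_d\ \bigoplus_{\nu\in\Lambda,\ \deg\nu=d}\hH_WX_\nu,
\]
with the product of the direct sum topologies. The \emph{large completion} $\hH^>$ is the union of the $\hH_\Lambda$. A map on $\hH^>$ is \emph{continuous} if it is continuous on each $\hH_\Lambda$.
\end{defi}

Thus $\hH_\Lambda$ consists of the sums $\sum_{w\in W,\,\nu\in\Lambda}a_{w,\nu}T_wX_\nu$ with only finitely many weights above any given degree. For $d\in\mathbb Q$ and a function $n:\Tits\to\Z_{\geqslant0}$, let $U_{d,n}\subset\hH_\Lambda$ consist of the sums in which $T_wX_\nu$ occurs only if $\deg\nu<d$ or $\ell(w)\geqslant n(\nu)$. These submodules form a basis of neighborhoods of $0$. The module $\hH_\Lambda$ is complete and Hausdorff, and $\Hecke_\Lambda$ is dense in it.

\begin{Prop}\label{prop:product}
For bounded $\Lambda,\Lambda'$ there is a bounded $\Lambda''$ such that multiplication extends uniquely to a continuous map $\hH_\Lambda\times\hH_{\Lambda'}\to\hH_{\Lambda''}$. This makes $\hH^>$ an associative algebra.
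\end{Prop}

\begin{proof}
Let $\lambda,\mu$ be dominant. If $\ell(sy)>\ell(y)$, then $\lambda+sy\mu$ lies on the segment from $\lambda+y\mu$ to $s(\lambda+y\mu)$. By induction, $\lambda+W\mu\subset\Conv(W(\lambda+\mu))$. It follows that $\Lambda+\Lambda'$ is contained in a bounded set $\Lambda''$. By \eqref{eq:conv}, each product
\begin{equation}\label{eq:monomials}
T_uX_\mu\cdot T_wX_\nu\qquad(\mu\in\Lambda,\ \nu\in\Lambda')
\end{equation}
lies in $\Hecke_{\Lambda''}$ and has degree at most $\deg\mu+\deg\nu$.

Fix $U=U_{d,n}\subset\hH_{\Lambda''}$. Choose $d'$ so that \eqref{eq:monomials} has degree $<d$ as soon as $\mu$ or $\nu$ has degree $<d'$. For fixed $\mu,\nu\in\Lambda\cup\Lambda'$, the product $T_uX_\mu T_wX_\nu$ has degree $<d$ unless $w$ lies in a finite set, by Corollary \ref{cor:decay}(2). For each of these $w$ it tends to $0$ as $\ell(u)\to\infty$, since $X_\mu T_wX_\nu$ is a finite sum. So \eqref{eq:monomials} lies in $U$ for all but finitely many pairs $(u,w)$. Hence the termwise product of any $b\in\hH_\Lambda$ and $b'\in\hH_{\Lambda'}$ has all but finitely many terms in $U$, and converges.

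For continuity at $(b,b')$, enumerate $\Lambda\cup\Lambda'$ as $\nu_1,\nu_2,\dots$. Choose $K$ so that the weights of $b$ and $b'$ of degree $\geqslant d'$ are among the first $K$. Choose $n'(\nu_k)$ so large that $T_uX_{\nu_i}T_wX_{\nu_j}$ has no terms excluded from $U$ whenever $i,j\leqslant\max(k,K)$ and $\max(\ell(u),\ell(w))\geqslant n'(\nu_k)$. Then $(b+U_{d',n'})(b'+U_{d',n'})\subset bb'+U$. Uniqueness and associativity follow by density.
\end{proof}

\section{The bar operation}\label{sec:bar}

By \eqref{eq:formula} and Corollary \ref{cor:decay}(1), all weights of $\overline{T_wX_\nu}$ are $\preceq\nu$. So Lemma \ref{lem:finite} shows that the bar operation maps $\Hecke_\Lambda$ into $\hH_\Lambda$, for every bounded $\Lambda$. We can now prove \cite[Theorem 6.2]{DLM}.

\begin{Thm}\label{thm:main}
The following hold.
\begin{enumerate}
\item The map $\Hecke^>\to\hH^>$, $b\mapsto\overline b$, has a unique continuous extension to $\hH^>$.
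\item The extension is bijective, and restricts to a homeomorphism of each $\hH_\Lambda$.
\item The extension satisfies $\overline{bb'}=\overline b\;\overline{b'}$ for all $b,b'\in\hH^>$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) Fix $\Lambda$, a neighborhood $U_{d,n}$, and $\nu\in\Lambda$. Let $N$ be an upper bound for $n(\kappa)$ on the finitely many $\kappa\preceq\nu$ of degree $\geqslant d$. The coefficient of $T_u$ in $\overline{T_wX_\nu}$ is $\eps(T_u^{-1}T_wX_\nu)$. If $\ell(u)<N$, then $T_u^{-1}T_w$ is a combination of elements $T_x$ with $\ell(x)>\ell(w)-N$. By Corollary \ref{cor:decay}(1), all these coefficients have degree $<d$ once $\ell(w)$ is large, say $\ell(w)\geqslant n'(\nu)$. For such $w$ we get $\overline{T_wX_\nu}\in U_{d,n}$. The same holds for every $w$ if $\deg\nu<d$. So the bar operation maps $U_{d,n'}\cap\Hecke_\Lambda$ into $U_{d,n}$. It is therefore continuous on $\Hecke_\Lambda$ and extends uniquely to $\hH_\Lambda$.

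(2) For $\nu\in\Lambda$ and $h\in\hH_W$, write
\[
\overline{hX_\nu}=\psi_\nu(h)X_\nu+(\text{terms with weights}\prec\nu).
\]
We first show that the continuous map $\psi_\nu:\hH_W\to\hH_W$ is a homeomorphism. Let $z=z_\nu$. The map
\[
\Theta:\hH_W\to\hH_W,\qquad\sum_ya_yT_y\mapsto\Big(\sum_ya_y^\circ T_{yz}\Big)T_z^{-1},
\]
is a homeomorphism. By Lemma \ref{lem:triangular}(2), $\Theta(T_y)X_\nu$ differs from $X_{y\nu}\overline{T_y}$ by terms with weights $\prec\nu$. Lemma \ref{lem:leading} then shows that the continuous $\Ring$-linear map $\psi_\nu\Theta$ sends $T_y$ to $T_y$ plus longer terms. So $\psi_\nu\Theta$ is a homeomorphism, and so is $\psi_\nu$.

Now $\hH_\Lambda$ is the inverse limit of its quotients $M_d=\bigoplus_{\nu\in\Lambda,\,\deg\nu\geqslant d}\hH_WX_\nu$, and the bar operation acts on each $M_d$. It is triangular for $\preceq$, with diagonal entries $\psi_\nu$. By Lemma \ref{lem:finite}, each summand of $M_d$ has only finitely many summands below it. So the bar operation is bijective on $M_d$, and its inverse is continuous on each summand, hence on $M_d$. Passing to the limit proves (2).

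(3) By (1) and Proposition \ref{prop:product} we may assume that $b,b'\in\Hecke^>$. Let $\xi_k,\xi'_k\in\Hecke^>$ be the truncations of $\overline b,\overline{b'}$ to the terms with $\ell(w)\leqslant k$. They converge to $\overline b,\overline{b'}$ both in $\B$ and in the large completion. By Proposition \ref{prop:bimodule}, in $\B$ we have
\[
\overline{bb'}=b\star\overline{b'}=\lim_k\,b\star\xi'_k=\lim_k\,(b\star1)\,\xi'_k=\lim_k\lim_j\,\xi_j\xi'_k.
\]
In the large completion the same iterated limit equals $\overline b\;\overline{b'}$, by Proposition \ref{prop:product}. Convergence in either topology implies convergence of the coefficient of each $T_wX_\nu$, so the two limits agree.
\end{proof}

\begin{Rem}
In \cite[Definition 6.1]{DLM} the bar operation is first presented as a product $\theta\,\omega(b)$. Here $\theta\in\hH_W$ is defined by $\sigma(\theta)=\bone^1_*$, the costandard class, and $\omega(b)$ is a sum with finitely many terms in each degree. The existence of $\omega(b)$ is \cite[Proposition 5.7]{DLM}. It also follows from the above.

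Indeed, the classes $\bone^w_*=\overline{T_w}\,\bone^1_*$ satisfy $\res(\bone^w_*)=\delta_{w,1}$, so $\langle T_w,\theta\rangle=\delta_{w,1}$ by \eqref{eq:res}. By \eqref{eq:trace},
\[
\langle T_{u^{-1}},\theta\,\overline{T_w}\rangle=\langle T_wT_{u^{-1}},\theta\rangle=\delta_{u,w}.
\]
Expanding $\overline b$ in the dual basis $\theta\,\overline{T_w}$ gives $\overline b=\theta\,\omega(b)$ with
\[
\omega(b)=\sum_w\overline{T_w}\,\eps(T_{w^{-1}}b).
\]
For $b\in\Hecke^>$ this sum has finitely many terms in each degree, by Corollary \ref{cor:decay}(1).
\end{Rem}

\section{The level zero setting}\label{sec:level0}

We now change notation. Let $\Phi$ be an irreducible reduced finite root system with Weyl group $W_{\mathrm f}$, longest element $w_0$, weight lattice $P_{\mathrm f}$ and coroot lattice $Q_{\mathrm f}^\vee$. The group $W_{\mathrm{ext}}=W_{\mathrm f}\ltimes P_{\mathrm f}$ acts on $Q^\vee_{\mathrm f}\oplus\Z\delta$, fixing $\delta$, with $t_\lambda(b)=b-\langle\lambda,b\rangle\delta$. Write $Y_b$ for the monomials in the group algebra of this lattice over $\Ring$, and put $q=Y_{-\delta}$. Let $F$ be the localization at all $1-Y_\beta$ and $1-v^2Y_\beta$ with $\beta\in\Phi^\vee+\Z\delta$. It contains the units
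\[
c_\beta=\frac{v^{-1}-vY_\beta}{1-Y_\beta}.
\]

The polynomial representation \cite[Theorem 3.2.1]{Ch} identifies the localized double affine Hecke algebra of \cite[\S7.1]{DLM} with the smash product
\[
\mathbb H_{\mathrm{loc}}=\bigoplus_{w\in W_{\mathrm{ext}}}F\eta_w,\qquad\eta_w\eta_{w'}=\eta_{ww'},\quad\eta_wf=w(f)\eta_w,
\]
and we take this as its definition. The length zero generators $\gamma_r$ are the $\eta_\pi$ with $\ell(\pi)=0$, and the Hecke generators are
\[
T_i=\frac{\hbar}{1-Y_{-\alpha_i^\vee}}+c_{-\alpha_i^\vee}\,\eta_{s_i}.
\]

The intertwiners
\[
\phi_w=\Big(\prod_{\beta>0,\ w^{-1}\beta<0}c_{-\beta}\Big)\eta_w
\]
form an $F$-basis. They satisfy $\phi_w\phi_{w'}=\phi_{ww'}$ when lengths add, and $\phi_{s_i}^2=c_{\alpha_i^\vee}c_{-\alpha_i^\vee}$. Let $f\mapsto f^\circ$ invert $v$ and fix $q$ and the $Y_b$. Since $c_\beta^\circ=c_{-\beta}$, this involution preserves $F$ and fixes the structure constants of the basis $\phi_w$. It also commutes with $W_{\mathrm{ext}}$. Hence
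\[
\iota(f\phi_w)=f^\circ\phi_w
\]
is a ring involution of $\mathbb H_{\mathrm{loc}}$. Finally, set $a=T_{w_0}\phi_{w_0}$. This is the element of \cite[Definition 7.8]{DLM}.

\begin{Thm}\label{thm:level0}
The ring automorphism $\overline h=a\,\iota(h)\,a^{-1}$ of $\mathbb H_{\mathrm{loc}}$ satisfies
\[
\overline v=v^{-1},\quad\overline q=q,\quad\overline{T_i}=T_i^{-1}\ (i\neq0),\quad\overline{Y_b}=T_{w_0}Y_{w_0b}T_{w_0}^{-1},\quad\overline{\gamma_r}=a\gamma_ra^{-1}.
\]
Its square is conjugation by the $W_{\mathrm f}$-invariant element $c=\overline aa=\prod_{\beta\in\Phi^\vee}c_\beta$. It is not an involution, but it induces an involution of $\mathbb H_{\mathrm{loc}}/(q-1)$.
\end{Thm}

\begin{proof}
Only the formula for $\overline{T_i}$ needs checking. Define $i'$ by $s_{i'}=w_0s_iw_0$. Conjugation by $\phi_{w_0}$ exchanges $\phi_{s_i}$ and $\phi_{s_{i'}}$, and conjugation by $T_{w_0}$ exchanges $T_i$ and $T_{i'}$. Since $\iota(T_i)=\phi_{s_i}-\hbar/(1-Y_{-\alpha_i^\vee})$, we get
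\[
\phi_{w_0}\,\iota(T_i)\,\phi_{w_0}^{-1}=\phi_{s_{i'}}-\frac{\hbar}{1-Y_{\alpha_{i'}^\vee}}=T_{i'}-\hbar=T_{i'}^{-1}.
\]
So $\overline{T_i}=T_i^{-1}$.

As $\iota^2=1$, the square is conjugation by $a\,\iota(a)=\overline aa$, and
\[
a\,\iota(a)=a\,\iota(T_{w_0})\,\phi_{w_0}=T_{w_0}^{-1}a\,\phi_{w_0}=\phi_{w_0}^2=\prod_{\beta\in\Phi^\vee}c_\beta.
\]
A nonzero translation moves the poles of this function, so $c$ is not central. At $q=1$ translations act trivially, so $c$ is central.
\end{proof}

Outside types $E_8$, $F_4$, $G_2$, the formulas in Theorem \ref{thm:level0} are those of \cite[Definition 7.21]{DLM}. There they determine the automorphism, because $T_0$ is conjugate under some $\gamma_r$ to a $T_i$ with $i\neq0$. So we recover the level-zero bar operation of \cite{DLM} and their Theorem 7.22, and the three remaining types are covered as well.

\end{document}
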